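\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PT}{\mathcal{PT}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{$\PT$--symmetry Breaking for Arbitrary Sturm--Liouville Potentials.
A Criterion of the Reality of the Spectrum at All Couplings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\frenchspacing

{\bf Introduction.} We ask for which real values of the parameter $\varepsilon$ the operator
\begin{equation}\label{1}
L(\varepsilon)y=-y''+\varepsilon p(x)y
\end{equation}
with a complex summable potential $p$ and the boundary conditions
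\begin{equation}\label{2}
y(-1)=y(1)=0
\end{equation}
can have real spectrum. The main case is that of a $\PT$-symmetric potential, $p(x)=\overline{p(-x)}$, although most of our results do not need this symmetry. For $\varepsilon>0$ the operator $\varepsilon^{-1}L(\varepsilon)$ is the one studied by Shkalikov and Tumanov \cite{ST1}. Negative $\varepsilon$ correspond to the potential $-p$.

Since the work of Bender and Boettcher \cite{BB}, many non-real potentials with real spectrum have been found; see, in particular, \cite{DDT,Shin}. For weak coupling there are general theorems \cite{CGS,CG,AMS}. Thus, by \cite[Theorem 1]{ST1}, for every summable $\PT$-symmetric $p$ and small $|\varepsilon|$ the eigenvalues of $L(\varepsilon)$ are real and simple, and $L(\varepsilon)$ is similar to a self-adjoint operator. At stronger coupling the eigenvalues are expected to collide and leave the real axis. This breaking of the symmetry has been studied for particular families, such as the square well \cite{Z}, the cubic oscillator \cite{EG,Ra} and a pair of point interactions \cite{BM}. For $p(x)=ix$ it is described completely in \cite{ST1,ST2}.

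In \cite{ST1} the breaking is stated to be a general feature of non-real $\PT$-symmetric potentials. For polynomials, with a reference to the asymptotic theory of \cite{TS}, the number of non-real eigenvalues is stated to grow like $\varepsilon^{1/2}$. Such asymptotic methods need an analytic potential, and they give no information at intermediate values of $\varepsilon$, as is pointed out in \cite{ST2}. To our knowledge, it has remained open whether a non-real summable potential can avoid the breaking altogether.

We prove that it cannot: \emph{if the spectrum of $L(\varepsilon)$ is real for all real $\varepsilon$, then $p$ is real.} For a bounded non-real potential we show that the spectrum is real for at most one half of all couplings, in the sense of logarithmic density. The constant one half is sharp, since there is an explicitly solvable non-real model whose spectrum is real for all $\varepsilon>0$. We also bound the first critical value from above, obtain the order $|\varepsilon|^{1/2}$ for the number of non-real eigenvalues in a wide class of non-smooth potentials, and extend the criterion to anharmonic oscillators on the line.

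\medskip
{\bf 2. General results.} A potential is called {\it non-real} if its imaginary part is non-zero on a set of positive measure. Let $E$ be the set of all $\varepsilon\in\R$ for which the spectrum is real. This set is closed. Put
$$
\ell(R)=\int_{E\cap\{1\le|\varepsilon|\le R\}}\frac{d\varepsilon}{|\varepsilon|},\qquad R\ge1 .
$$
For $E=\R$ we would have $\ell(R)=2\log R$. Our main result is the following.

\begin{Theorem}\label{T1}
If $p\in L_1(-1,1)$ is non-real, then $2\log R-\ell(R)\to\infty$ as $R\to\infty$. Consequently, for a summable potential the following conditions are equivalent:
\begin{itemize}
\item the spectrum of $L(\varepsilon)$ is real for all real $\varepsilon$ of sufficiently large modulus;
\item $L(\varepsilon)$ is similar to a self-adjoint operator for all real $\varepsilon$;
\item $p$ is real almost everywhere.
\end{itemize}
\end{Theorem}

If $p$ is purely imaginary, then $L(-\varepsilon)=L(\varepsilon)^*$ and $E=-E$. In this case non-real eigenvalues occur for arbitrarily large positive $\varepsilon$.

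A value of $\varepsilon$ is called {\it critical} if $L(\varepsilon)$ has a multiple eigenvalue. For $\PT$-symmetric $p$, simple real eigenvalues stay real under small changes of $\varepsilon$, and all large eigenvalues are simple and real, locally uniformly in $\varepsilon$. Hence Theorem \ref{T1} shows that every non-real summable $\PT$-symmetric potential has a real critical value. The second part of the next theorem estimates it.

\begin{Theorem}\label{T2}
Let $p\in L_\infty(-1,1)$ be non-real. Then there is a constant $C$ such that
\begin{equation}\label{half}
\ell(R)\le\log R+C,\qquad R\ge1 .
\end{equation}
Moreover, if $[-\varepsilon_0,\varepsilon_0]\subset E$, then for all $n\ge1$
\begin{equation}\label{first}
\varepsilon_0\Bigl(\int_{-1}^1\im p(x)\,\sin\pi nx\,dx\Bigr)^2\le128\,n^2\|p\|_\infty .
\end{equation}
\end{Theorem}

For non-real $\PT$-symmetric $p$ the function $\im p$ is odd, so some integral in \eqref{first} is non-zero. Together with \cite[Theorem 1]{ST1} this gives an explicit two-sided estimate for the real critical value of least modulus.

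Let $N(\varepsilon)$ be the number of non-real eigenvalues of $L(\varepsilon)$. Eigenvalues are always counted with algebraic multiplicity.

\begin{Theorem}\label{T3}
Let $p$ be bounded and $\PT$-symmetric, and suppose that $m=\int_{-1}^1x\im p(x)\,dx\ne0$. Then, with an absolute constant $c>0$,
$$
\limsup_{|\varepsilon|\to\infty}\frac{N(\varepsilon)}{|\varepsilon|^{1/2}}\ge\frac{c\,m^2}{\|p\|_\infty^{3/2}} .
$$
In particular, there are infinitely many real critical values.
\end{Theorem}

The condition $m\neq0$ holds, whatever the real part of $p$, if $\im p$ is non-zero and does not change sign on $(0,1)$. We do not know whether it can be replaced by the sole assumption that $p$ is non-real. The exponent $1/2$ is exact for $p(x)=ix$ by \cite{ST1}.

Now consider in $L_2(\R)$ the operator
$$
H(\varepsilon)y=-y''+V(x)y+\varepsilon W(x)y,
$$
defined by its quadratic form. Here $V$ is real and measurable, and
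$$
c_0(1+|x|)^a\le V(x)\le C_0(1+|x|)^a,\qquad a,\,c_0>0 .
$$
The set $E$ and the function $\ell$ are defined as before.

\begin{Theorem}\label{T4}
Let $W$ be measurable and non-real, and suppose that either
\begin{itemize}
\item[\rm(i)] $|W(x)|\le C(1+|x|)^b$ with $0\le b<a/2-1$, and $\alpha=(a+2)/(2a-2b)$; or
\item[\rm(ii)] $W$ is bounded and has compact support, and $\alpha=1/2$.
\end{itemize}
Then
$$
\limsup_{R\to\infty}\frac{\ell(R)}{2\log R}\le\alpha<1 .
$$
In particular, $H(\varepsilon)$ has non-real eigenvalues for an unbounded set of real $\varepsilon$.
\end{Theorem}

Caliceti and Graffi \cite{CG} proved that the spectrum is real for small $|\varepsilon|$ when $V$ is an even polynomial of degree $a$ and $iW$ is a real odd polynomial of degree $b<a/2-1$. Theorem \ref{T4} shows that in each of these families the symmetry breaks at a finite coupling.

Known examples explain the hypotheses.
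\begin{itemize}
\item Summability cannot be weakened to weak $L_1$. The trigonometric Rosen--Morse potential $p=i\tan(\pi x/2)$ gives the real eigenvalues $(\pi n/2)^2+\varepsilon^2/(\pi n)^2$ (cf. \cite{LZ}).
\item With periodic conditions in place of \eqref{2}, the spectrum for $p=e^{i\pi x}$ does not depend on $\varepsilon$ \cite{Ga}.
\item On the line some restriction on the growth of $W$ is needed, since $x^2+i\varepsilon x$ gives the real eigenvalues $2n-1+\varepsilon^2/4$.
\end{itemize}

{\bf 3. An explicitly solvable model with real spectrum on a half-axis.} The next theorem shows that both signs of $\varepsilon$ are needed in Theorems \ref{T1} and \ref{T3}, and that \eqref{half} is sharp up to the additive constant.

\begin{Theorem}\label{T5}
Let $p(x)=-e^{i\pi x}$, $\varepsilon>0$ and $\xi_0=2\sqrt\varepsilon/\pi$. The eigenvalues of $L(\varepsilon)$ are the numbers $(\pi\nu/2)^2$, where $\nu$ is a root of the equation $J_\nu(\xi_0)=0$ and $J_\nu$ is the Bessel function. All of them are real. The operator $L(\varepsilon)$ is similar to a self-adjoint one unless $\xi_0$ belongs to the discrete set of zeros of $J_1,J_2,\dots$.
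\end{Theorem}

We turn to the proofs. Their idea is as follows. If $p$ is $\PT$-symmetric, an eigenfunction with a real eigenvalue satisfies $|y'(1)|=|y'(-1)|$. So the maximum of $\bigl|\log|y'(1)/y'(-1)|\bigr|$ over all eigenfunctions measures the breaking. We show that this maximum is a subharmonic function of the \emph{complex} coupling, and that its growth is less than linear. Such a function, unless it is zero, cannot vanish on the whole real axis.

The numbers $\log|y'(1)/y'(-1)|$ are the norming constants of inverse spectral theory \cite{PoT}. Slow growth in the coupling constant was used in a related way by Killip and Sims \cite{KS}, for entire functions at a fixed energy.

\medskip
{\bf 4. Harmonic functions on the spectral locus.} In this section $A(z)$, $z\in\CC$, denotes either $L(z)$ or $H(z)$. In both cases the perturbation has relative form bound zero. Hence $A(z)$ is an entire family of type (B) with compact resolvent \cite[Ch. VII]{Ka}. Its {\it spectral locus} is
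$$
\Sigma=\{(z,\mu)\in\CC^2:\ \mu\text{ is an eigenvalue of }A(z)\}.
$$
Suppose that a circle in the $\mu$-plane is free of the spectrum for all $z$ in a disc. Then the eigenvalues inside the circle form a continuous unordered tuple $\mu_1(z),\dots,\mu_n(z)$. Outside a discrete subset of the disc they can be chosen locally holomorphic \cite[Ch. II, VII]{Ka}.

\begin{Lemma}\label{Lsym}
If $E$ is uncountable, then $\Sigma$ is invariant under $(z,\mu)\mapsto(\bar z,\bar\mu)$.
\end{Lemma}

\begin{proof}
Take any disc $|z|<R$ containing a limit point of $E$. For large $\kappa>0$ we have there $(A(z)+\kappa)^{-1}=B(I+zK)^{-1}B$, where $B=(A(0)+\kappa)^{-1/2}$ and $\|K\|<1/R$. The operator $B$ lies in a Schatten class. So for all large integers $j$ the function
$$
t_j(z)=\tr(A(z)+\kappa)^{-j}=\sum_\mu(\mu+\kappa)^{-j}
$$
is holomorphic in the disc. It is real on $E$, whence $t_j(\bar z)=\overline{t_j(z)}$. These sums determine the spectrum, because the numbers $\mu+\kappa$ are the poles of the meromorphic continuation of $\sum_{j\ge j_0}t_j(z)\zeta^j$.
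\end{proof}

We call a function on $\Sigma$ {\it harmonic} if locally it is the restriction of the real part of a holomorphic function of $(z,\mu)$.

\begin{Lemma}\label{Lsub}
Let $h$ and $g$ be harmonic on the part of $\Sigma$ over an open set $U$, and let $\varphi=\max(|h|-g,0)$. Suppose that $\varphi=0$ for large $|\mu|$, locally uniformly in $z\in U$. Then the functions
$$
\max_\mu\varphi(z,\mu),\qquad\Bigl(\sum_\mu\varphi(z,\mu)^2\Bigr)^{1/2},
$$
where $\mu$ runs over the eigenvalues of $A(z)$, are continuous and subharmonic in $U$.
\end{Lemma}

\begin{proof}
Near a given point only a finite group $\mu_1(z),\dots,\mu_n(z)$ contributes, so both functions are continuous. Outside a discrete set each $\varphi(z,\mu_j(z))$ is locally subharmonic and non-negative. Both functions are suprema of linear combinations of these with non-negative coefficients, so they are subharmonic there. Isolated points are removable for continuous subharmonic functions.
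\end{proof}

The next lemma is a standard type of estimate for harmonic measure.

\begin{Lemma}\label{Lhm}
Let $z_0\notin\R$ and $R\ge1+|z_0|$. Let $u$ be continuous for $|z|\le2R$ and subharmonic inside, with $0\le u\le S$ and $u=0$ on $E\cap[-R,R]$. Then
$$
u(z_0)\le C(z_0)\,S\,e^{-\ell(R)/2}.
$$
\end{Lemma}

\begin{proof}
Put $E_R=E\cap\{1\le|t|\le R\}$ and
$$
\Phi(z)=\exp\Bigl(-\frac12\int_{E_R}\frac{\sgn t}{t-z}\,dt\Bigr),\qquad z\notin E_R .
$$
The imaginary part of the exponent has modulus at most $\pi/2$, so $\re\Phi\ge0$. On $|z|=2R$ the exponent has modulus at most $1$, so $\re\Phi\ge e^{-1}\cos1>1/6$. The maximum principle in $\{|z|<2R\}\setminus E_R$ gives $u\le6S\re\Phi$. Finally, $(t-z_0)^{-1}-t^{-1}$ is integrable over $|t|\ge1$, whence $|\Phi(z_0)|\le C(z_0)e^{-\ell(R)/2}$.
\end{proof}

We also use the Phragm\'en--Lindel\"of principle in the following form. A function that is subharmonic in a half-plane, continuous up to its boundary and $O(1+|z|^\theta)$ with $\theta<1$ does not exceed the Poisson integral of its boundary values.

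\medskip
{\bf 5. Proofs for the finite interval.} Let $s(x)=s(x;z,\mu)$ solve $-s''+zps=\mu s$ with $s(-1)=0$, $s'(-1)=1$. The locus $\Sigma$ is given by the equation $s(1)=0$. Hence the entire function
$$
w(z,\mu)=s'(1;z,\mu)
$$
has no zeros on $\Sigma$, and $\log|w|$ is harmonic on $\Sigma$.

\begin{Lemma}\label{Lgr}
Let $p=p_1+p_2$, where $\|p_1\|_\infty\le M$ and $\|p_2\|_1\le\delta$. For $(z,\mu)\in\Sigma$ put $t=\|s'\|_2^2/\|s\|_2^2$. Then
\begin{gather}
|\mu-t|\le|z|\,(M+\delta\sqrt t),\label{mut}\\
\bigl|\log|w|\bigr|\le\frac{4M|z|}{\sqrt{t+2M|z|}}+2\delta|z|\le\sqrt{8M|z|}+2\delta|z|.\label{growth}
\end{gather}
\end{Lemma}

\begin{proof}
Multiply the equation by $\bar s$ and integrate. Since $\|s\|_\infty^2\le\|s\|_2\|s'\|_2$, we get \eqref{mut}. For $\tau>0$, a non-zero solution of any equation $y''=Qy$ satisfies
\begin{equation}\label{energy}
\Bigl|\frac d{dx}\log\bigl(|y'|^2+\tau^2|y|^2\bigr)^{1/2}\Bigr|
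=\frac{\bigl|\re\bigl((Q+\tau^2)y\bar y'\bigr)\bigr|}{|y'|^2+\tau^2|y|^2}\le\frac{|Q+\tau^2|}{2\tau}.
\end{equation}
Take $y=s$ and $\tau^2=t+2M|z|$. Integrating over $[-1,1]$ and using \eqref{mut}, we find
$$
\bigl|\log|w|\bigr|\le\frac{\|zp-\mu+\tau^2\|_1}{2\tau}
\le\frac{8M|z|+\delta|z|(1+2\sqrt t)}{2\tau}.
$$
As $\tau\ge\sqrt t\ge\pi/2$, this implies \eqref{growth}.
\end{proof}

For summable $p$ the number $\delta$ can be taken arbitrarily small. Therefore, on $\Sigma$,
\begin{equation}\label{small}
\begin{aligned}
&\log|w|=o(|z|)\ \text{ as }z\to\infty,\text{ uniformly in }\mu;\\
&\log|w|\to0\ \text{ as }\mu\to\infty,\text{ locally uniformly in }z .
\end{aligned}
\end{equation}

We also need the first terms of perturbation theory. Let $k_n=\pi n/2$, and let $\mu_n(z)$ be the eigenvalue close to $k_n^2$ for small $z$. Then
\begin{equation}\label{dmu}
\mu_n'(0)=\frac12\int_{-1}^1p(x)\bigl(1-(-1)^n\cos\pi nx\bigr)\,dx .
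\end{equation}
Iteration of the integral equation for $s$ gives
$$
w(z,k^2)=\cos2k+\frac zk\int_{-1}^1p(x)\cos k(1-x)\sin k(1+x)\,dx+O(z^2).
$$
For $k=k_n+O(z)$ we have $\cos2k=(-1)^n+O(z^2)$. Hence
\begin{equation}\label{dw}
w(z,\mu_n(z))=(-1)^n\bigl(1+c_nz+O(z^2)\bigr),\qquad
c_n=\frac{(-1)^n}{\pi n}\int_{-1}^1p(x)\sin\pi nx\,dx .
\end{equation}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
If $E$ is countable, then $\ell(R)=0$ and the estimates are trivial. Otherwise Lemma \ref{Lsym} applies, and the function
$$
h(z,\mu)=\log|w(z,\mu)|-\log|w(\bar z,\bar\mu)|
$$
is defined and harmonic on $\Sigma$. Put $u(z)=\sup_\mu|h(z,\mu)|$. By \eqref{small} we may apply Lemma \ref{Lsub} with a constant $g>0$. Letting $g\to0$, we see that $u$ is continuous and subharmonic in $\CC$. Clearly $u=0$ on $E$, and $u(z)=o(|z|)$ by \eqref{small}.

Let us show that $u\not\equiv0$. The symmetry of $\Sigma$ gives $\mu_n(\bar z)=\overline{\mu_n(z)}$, so all the numbers \eqref{dmu} are real. By the Riemann--Lebesgue lemma, $\im p$ is then orthogonal to $1$, and hence to every $\cos\pi nx$. Thus $\im p$ is odd. Since it is non-zero, $\im c_n\ne0$ for some $n$. By \eqref{dw}, for each $n$,
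\begin{equation}\label{slope}
u(i\eta)\ge2\eta\,|\im c_n|+O(\eta^2),\qquad\eta\to+0 .
\end{equation}
So $u(z_0)>0$ for some $z_0\notin\R$, and Lemma \ref{Lhm} yields for large $R$
\begin{equation}\label{key}
\ell(R)\le2\log\max_{|z|\le2R}u(z)+C .
\end{equation}
The maximum is $o(R)$, which proves the first assertion of Theorem \ref{T1}. The equivalence of the three conditions follows at once.

If $p$ is bounded, take $\delta=0$ and $M=\|p\|_\infty$ in \eqref{growth}. Then $u(z)\le2\sqrt{8M|z|}$, and \eqref{key} becomes \eqref{half}. If also $[-\varepsilon_0,\varepsilon_0]\subset E$, the Phragm\'en--Lindel\"of principle gives
$$
u(i\eta)\le\frac\eta\pi\int_{|t|>\varepsilon_0}\frac{2\sqrt{8M|t|}}{t^2}\,dt
=\frac{8\eta}{\pi}\sqrt{\frac{8M}{\varepsilon_0}} .
$$
Comparing this with \eqref{slope}, we obtain \eqref{first}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
After rescaling $\varepsilon$ we may assume that $\|p\|_\infty=1$. In this proof $C$ denotes absolute constants. Put
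$$
v(z)=\Bigl(\sum_\mu\log^2|w(z,\mu)|\Bigr)^{1/2}.
$$
We bound $v$ from above in terms of $N$, and from below in terms of $m$.

For $|z|\le R$ we have $\|zp(L(0)+2R)^{-1}\|\le1/2$. The sum of the moduli of the eigenvalues of an operator does not exceed its trace norm. Hence
\begin{equation}\label{weyl}
\sum_\mu\frac1{|\mu+2R|}\le\sum_{n=1}^\infty\frac2{k_n^2+2R}\le\sqrt{\frac2R},
\qquad|\mu+2R|\ge R .
\end{equation}

{\it The upper bound.} Lemma \ref{Lgr} with $M=1$, $\delta=0$ gives $\log^2|w|\le24|z|^2/\bigl|\mu+2|z|\bigr|$. By \eqref{weyl}, $v(z)\le C|z|^{3/4}$.

If $(\varepsilon,\mu)\in\Sigma$ is a real point, then $\overline{s(-x)}$ is an eigenfunction with the same eigenvalue and the same norm as $s$. So it is a unimodular multiple of $s$, and $|w|=1$. Thus only non-real eigenvalues contribute to $v(\varepsilon)$, and $v(\varepsilon)^2\le8|\varepsilon|N(\varepsilon)$ by \eqref{growth}.

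Suppose that $N(\varepsilon)\le q|\varepsilon|^{1/2}$ for large $|\varepsilon|$. Then $v(\varepsilon)\le\sqrt{8q}\,|\varepsilon|^{3/4}+O(1)$ on $\R$. Apply the Phragm\'en--Lindel\"of principle in both half-planes to the second function of Lemma \ref{Lsub}, with $h=\log|w|$ and a constant $g>0$. Letting $g\to0$, we get
\begin{equation}\label{up}
v(z)\le C\sqrt q\,|z|^{3/4}+O(1),\qquad z\in\CC .
\end{equation}

{\it The lower bound.} Fix $R$. For large $n$ the circle $|\mu|=(k_n^2+k_{n+1}^2)/2$ is free of the spectrum for all $|z|\le R$, and it encloses $n$ eigenvalues $\mu_j(z)$. Outside a discrete set put
$$
\omega_j(z)=\frac d{dz}\log w(z,\mu_j(z)),\qquad
\Theta(z)=\sum_{j=1}^n\frac{2R\,\omega_j(z)}{\mu_j(z)+2R}.
$$
As in Lemma \ref{Lsub}, the function $\sum_{j\le n}\log^2|w(z,\mu_j(z))|$ is continuous and subharmonic. It lies between $0$ and $v^2$, and its Laplacian outside the discrete set is $2\sum|\omega_j|^2$. Test it against a non-negative cut-off function that is supported in $|z|<R$, equals $1$ for $|z|\le R/2$, and has Laplacian $O(R^{-2})$. This gives
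$$
\int_{|z|<R/2}\sum_{j=1}^n|\omega_j|^2\,d^2z\le C\sup_{|z|\le R}v^2 .
$$
By \eqref{weyl} and the Cauchy--Schwarz inequality, $|\Theta|^2\le C\sqrt R\sum|\omega_j|^2$. The function $\Theta$ is single-valued and holomorphic outside the discrete set. It is square integrable in $|z|<R/2$, so its singularities there are removable. The mean value inequality and \eqref{dw} now give
$$
\Bigl|\sum_{j=1}^n\frac{2R\,c_j}{k_j^2+2R}\Bigr|^2=|\Theta(0)|^2\le CR^{-3/2}\sup_{|z|\le R}v^2 .
$$
Since $x=2\sum(-1)^{j+1}(\pi j)^{-1}\sin\pi jx$ in $L_2(-1,1)$, the series $\sum c_j$ converges absolutely to $-\frac12\int_{-1}^1xp\,dx=-im/2$. Let $n\to\infty$ and then $R\to\infty$. By \eqref{up} we obtain $m^2\le Cq$, which is the required estimate.

Finally, $N(\varepsilon)$ is finite for each $\varepsilon$ and is constant on every interval without critical values. Since $N$ is unbounded, there are infinitely many such values.
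\end{proof}

{\bf 6. Proof for the whole line.} We prove Theorem \ref{T4}. We may assume that $E$ is uncountable, so that $\Sigma$ is symmetric by Lemma \ref{Lsym}. This means that the perturbations $W$ and $\overline W$ have the same spectral locus. Objects related to $\overline W$ are marked by a tilde.

Put $\beta=1/2+1/a$, $\gamma=a/(a-b)$ in case (i), and $\beta=1/2$, $\gamma=1$ in case (ii). Then $\alpha=\beta\gamma$. For each $\eta>0$, Young's inequality gives
\begin{equation}\label{young}
|zW|\le\eta V+C_\eta|z|^\gamma .
\end{equation}
We write $f=\im W$, $Q=V+zW-\mu$ and $\Lambda=1+|\mu|+|z|^\gamma$.

\smallskip
{\it Step 1. Construction of a harmonic function.} Let $X=K\Lambda^{1/a}$ with a large constant $K$. By \eqref{young}, $\re Q\ge V/2\ge c^2|x|^a$ for $|x|\ge X$, with some $c>0$. By the Lax--Milgram lemma, the equation $\psi''=Q\psi$ has a non-zero solution $\psi_+$ with $\int_0^\infty(|\psi_+'|^2+V|\psi_+|^2)<\infty$. It is unique up to a factor and can be chosen locally holomorphic in $(z,\mu)$. For $x\ge X$,
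$$
-\re\psi_+'(x)\overline{\psi_+(x)}=\int_x^\infty\bigl(|\psi_+'|^2+\re Q\,|\psi_+|^2\bigr)\ge cx^{a/2}|\psi_+(x)|^2 .
$$
The integral is positive, so $\psi_+(x)\ne0$. The function $r=-\psi_+'/\psi_+$ satisfies $\re r\ge cx^{a/2}$, and
\begin{equation}\label{decay}
|\psi_+(t)|\le|\psi_+(x)|\,e^{-cx^{a/2}(t-x)},\qquad t\ge x\ge X .
\end{equation}
The same holds for $\tilde\psi_+$. For all $x$ we have the Lagrange identity
\begin{equation}\label{lagr}
\psi_+\tilde\psi_+'-\psi_+'\tilde\psi_+=2iz\int_x^\infty f\psi_+\tilde\psi_+\,dt .
\end{equation}
In case (i), \eqref{decay} and \eqref{lagr} imply
\begin{equation}\label{rr}
|r(x)-\tilde r(x)|\le C|z|\,x^{b-a/2},\qquad x\ge X,
\end{equation}
and the right side is integrable. In case (ii), $r=\tilde r$ for large $x$. In both cases we can normalize $\tilde\psi_+$ by the condition $\tilde\psi_+/\psi_+\to1$ as $x\to+\infty$. This preserves holomorphy. Define $\psi_-$ and $\tilde\psi_-$ in the same way at $-\infty$.

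On $\Sigma$ we have $\psi_-=w\psi_+$ and $\tilde\psi_-=\tilde w\tilde\psi_+$ with non-zero $w,\tilde w$. Locally $w$ is the restriction of the holomorphic function $\psi_-(x_0)/\psi_+(x_0)$, where $x_0$ is large, and likewise for $\tilde w$. The ratio $w/\tilde w$ does not depend on the choice of $\psi_\pm$. Thus
$$
h=\log|w/\tilde w|
$$
is harmonic on $\Sigma$. At real points of $\Sigma$ we have $|\tilde\psi_\pm|=|\psi_\pm|$, so $h=0$ there. We claim that
\begin{equation}\label{hgr}
|h|\le C\Lambda^\beta .
\end{equation}

Put $D_\pm=(|\psi_\pm'|^2+\Lambda|\psi_\pm|^2)^{1/2}$. Since $|w|=D_-(0)/D_+(0)$, it suffices to estimate $\log(D_\pm/\tilde D_\pm)$ at $x=0$. We treat the plus sign; the other is similar.

In case (i) we have $|z|\le X^{a-b}$. So \eqref{rr} gives $|r-\tilde r|\le C\sqrt\Lambda$ and $\bigl|\log|\psi_+/\tilde\psi_+|\bigr|\le C\Lambda^\beta$ at $x=X$. Hence $|\log(D_+/\tilde D_+)|\le C\Lambda^\beta$ at this point. On $[0,X]$ we have $|Q|,|\tilde Q|\le C\Lambda$. By \eqref{energy} with $\tau^2=\Lambda$, the functions $\log D_+$ and $\log\tilde D_+$ change there by at most $CX\sqrt\Lambda\le C\Lambda^\beta$. In case (ii), $D_+=\tilde D_+$ to the right of the support of $W$. So \eqref{energy} is needed only on a fixed interval, where it gives $C\sqrt\Lambda$. This proves \eqref{hgr}.

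\smallskip
{\it Step 2. The function $h$ is not identically zero.} We use a linearized form of the usual proof of the Borg--Marchenko uniqueness theorem (cf. \cite{ET}). At $z=0$ we have $\tilde\psi_\pm=\psi_\pm$. Put
$$
\chi_\pm=\frac1{2i}\,\frac{\partial}{\partial z}(\psi_\pm-\tilde\psi_\pm),\qquad
F(x,\mu)=\frac{\psi_-\chi_+-\psi_+\chi_-}{\psi_-'\psi_+-\psi_-\psi_+'},
$$
where everything is evaluated at $z=0$. The function $F$ does not depend on the choice of $\psi_\pm$. It is meromorphic in $\mu$, with at most simple poles at the eigenvalues $\mu_n$ of $H(0)$.

Suppose that $h\equiv0$. Along the branch $\mu_n(z)$, for small $z$, the function $w/\tilde w$ is holomorphic, has modulus $1$, and equals $1$ at $z=0$. So $w=\tilde w$, and $\psi_--\tilde\psi_-=w(\psi_+-\tilde\psi_+)$ along this branch. Dividing by $z$ and letting $z\to0$, we get $\chi_-=w\chi_+$ at $\mu_n$. Hence $F$ is entire in $\mu$.

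Let $z=0$ and $\mu\notin(0,\infty)$. The Dirichlet operators on $(x,\infty)$ and $(-\infty,x)$ are positive, so $\psi_\pm$ have no zeros. Put $I_+=\int_x^\infty f\psi_+^2$ and $I_-=\int_{-\infty}^xf\psi_-^2$. Differentiating \eqref{lagr} and its analogue for $\psi_-$ in $z$, we find
\begin{equation}\label{chi}
(\chi_\pm/\psi_\pm)'=\mp I_\pm/\psi_\pm^2 .
\end{equation}
Also $\chi_\pm/\psi_\pm\to0$ as $x\to\pm\infty$, by the normalization and \eqref{rr}. Integrate \eqref{chi} and change the order of integration; the double integrals converge absolutely by \eqref{decay}. We obtain
$$
F(x,\mu)=G(x;\mu)\int_\R\sgn(t-x)f(t)\,G_x(t;\mu)\,dt .
$$
Here $G(x;\mu)$ is the diagonal of the Green function of $H(0)$, and
$$
G_x(t;\mu)=\pm\psi_\pm(t)^2\int_x^t\psi_\pm^{-2},\qquad\pm(t-x)>0,
$$
is the diagonal of the Green function with an additional Dirichlet condition at $x$. The absolute convergence at $\mu=0$ shows that $\int|f(t)|G_x(t;0)\,dt<\infty$.

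Both diagonals have the form $\sum\phi_j^2/(\lambda_j-\mu)$ with real $\phi_j$ and $\lambda_j>0$. Since $|\lambda_j-\mu|\ge\lambda_j|\sin\arg\mu|$, it follows that
$$
|F(x,\mu)|\le C(x)\,|\sin\arg\mu|^{-2},\qquad F(x,\mu)\to0\ \text{ as }\mu\to-\infty .
$$
The means of $\log^+|F|$ over the circles $|\mu|=\mathrm{const}$ are therefore bounded. So the entire function $F(x,\cdot)$ is constant, and the constant is zero.

Now fix $\mu=0$. We have $\chi_+/\psi_+=\chi_-/\psi_-$ for all $x$. Differentiating twice and using \eqref{chi}, we get
$$
I_+\psi_-^2+I_-\psi_+^2=0,\qquad I_+\psi_-\psi_-'+I_-\psi_+\psi_+'=0 .
$$
The determinant of this system is $\psi_-\psi_+(\psi_-\psi_+'-\psi_-'\psi_+)\ne0$. Hence $I_\pm\equiv0$ and $f=0$ almost everywhere, a contradiction.

Thus $h(z_0,\mu_0)\ne0$ at some point of $\Sigma$. By continuity of the eigenvalues we may take $z_0\notin\R$.

\smallskip
{\it Step 3. A barrier for the large eigenvalues.} The bound \eqref{hgr} is not uniform in $\mu$, so we subtract a harmonic function that grows faster. Fix $\alpha'>\alpha$ and an integer $n$ with $(n-1)\alpha'>n\alpha$.

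Let $y$ be a normalized eigenfunction and $t=\int(|y'|^2+V|y|^2)$. By \eqref{young}, $|\mu-t|\le\eta t+C_\eta|z|^\gamma$. Choose $\eta$ small and then $K_1$ large. For all $R\ge1$, the function $\zeta=\mu+K_1R^\gamma$ then satisfies
$$
|\arg\zeta|\le\frac{\pi}{3n\beta},\qquad\Lambda\le C|\zeta|\qquad\text{on }\Sigma\cap\{|z|<3R\}.
$$
By \eqref{hgr}, $|h|^n\le C_1\re\zeta^{n\beta}$ on this set, with $C_1$ independent of $R$. Put
$$
S=R^{\alpha'},\qquad g=2C_1S^{1-n}\re\zeta^{n\beta}.
$$
The function $g$ is positive and harmonic, and it tends to infinity with $|\mu|$. Moreover,
$$
|h|\le S+S^{1-n}|h|^n\le S+g/2 .
$$
By Lemma \ref{Lsub}, the function $u(z)=\max_\mu\max(|h|-g,0)$ is continuous and subharmonic for $|z|<3R$. It does not exceed $S$, and it vanishes on $E$. Lemma \ref{Lhm} gives, for large $R$,
$$
0<|h(z_0,\mu_0)|\le g(z_0,\mu_0)+u(z_0)\le CR^{n\alpha-(n-1)\alpha'}+CR^{\alpha'}e^{-\ell(R)/2}.
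$$
The first term on the right tends to zero. Hence $\ell(R)\le2\alpha'\log R+O(1)$. Since $\alpha'>\alpha$ was arbitrary, Theorem \ref{T4} is proved. \qed

\medskip
{\bf 7. Proof for the model operator.} We prove Theorem \ref{T5}. Put $\mu=(\pi\nu/2)^2$. The substitution $\xi=\xi_0e^{i\pi(x+1)/2}$ turns $-y''-\varepsilon e^{i\pi x}y=\mu y$ into the Bessel equation of order $\nu$; for this reduction see also \cite{CJT}. The Wronskian of $J_\nu(\xi)$ and $J_{-\nu}(\xi)$ with respect to $x$ equals $-i\sin\pi\nu$. So for non-integer $\nu$
$$
s(x)=\frac{J_\nu(\xi_0)J_{-\nu}(\xi)-J_{-\nu}(\xi_0)J_\nu(\xi)}{-i\sin\pi\nu}.
$$
Since $J_{\pm\nu}(e^{i\pi}\xi_0)=e^{\pm i\pi\nu}J_{\pm\nu}(\xi_0)$, the characteristic determinant is
$$
s(1)=2J_\nu(\xi_0)J_{-\nu}(\xi_0).
$$
By continuity this holds for all $\nu$.

The zeros of $\nu\mapsto J_\nu(\xi_0)$ are real and simple. This is classical \cite{Co}, and we recall a proof, omitting the argument $\xi_0$. The recurrence $\xi_0(J_{\nu-1}+J_{\nu+1})=2\nu J_\nu$ and the rapid decay of $J_{\nu+j}$ as $j\to\infty$ give
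$$
(\nu-\sigma)\sum_{j=1}^\infty J_{\nu+j}J_{\sigma+j}=\frac{\xi_0}2\bigl(J_\nu J_{\sigma+1}-J_{\nu+1}J_\sigma\bigr).
$$
Let $J_\nu=0$. Taking $\sigma=\bar\nu$, we see that $\nu$ is real. Letting $\sigma\to\nu$, we get $\xi_0J_{\nu+1}\,\partial_\nu J_\nu=2\sum J_{\nu+j}^2>0$, so the zero is simple.

Thus the spectrum is real. For non-integer $\nu$ the functions $J_\nu$ and $J_{-\nu}$ are linearly independent and cannot both vanish at $\xi_0$. A double zero of $s(1)$ at $\nu=0$ is a simple zero in $\mu$. So a multiple eigenvalue occurs exactly when $J_n(\xi_0)=0$ for an integer $n\ge1$. Such $\xi_0$ form a discrete set, because the positive zeros of $J_n$ exceed $n$.

The root functions of the Dirichlet problem with a bounded potential form a Riesz basis \cite[Ch. XIX]{DS}. For all other $\xi_0$ the eigenvalues are real and simple, so $L(\varepsilon)$ is similar to a self-adjoint operator. \qed

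\end{document}
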